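\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kop}{\KK[\cO(P)]}
\newcommand{\kcp}{\KK[\cC(P)]}
\newcommand{\ehk}{e_{\mathrm{HK}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{$F$-signatures and Hilbert--Kunz multiplicities of Ehrhart rings of order and chain polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Frobenius invariants of the Ehrhart rings $\kop$ and $\kcp$ of the order and chain polytopes of a finite poset $P$ over a perfect field $\KK$ of positive characteristic. Every Frobenius splitting number of $\kcp$ is at most that of $\kop$, and the Hilbert--Kunz function of $\kcp$ is at least that of $\kop$. We also settle the case of equality. The $F$-signatures agree if and only if the Hilbert--Kunz multiplicities agree, and this happens exactly when the two polytopes are unimodularly equivalent.
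\end{abstract}

\section{Introduction}

Let $R$ be a standard graded domain of dimension $d$ over a perfect field of characteristic $p>0$, with irrelevant ideal $\mm$. For a power $q$ of $p$, let $a_q(R)$ be the largest rank of a free direct summand of $R^{1/q}$, and put $h_q(R)=\dim_\KK R/\mm^{[q]}$. The limits
$$
s(R)=\lim_{q\to\infty}\frac{a_q(R)}{q^d},\qquad
\ehk(R)=\lim_{q\to\infty}\frac{h_q(R)}{q^d}
$$
are the $F$-signature \cite{hul,tuc} and the Hilbert--Kunz multiplicity \cite{mon} of $R$. Both equal $1$ for a polynomial ring. A smaller $F$-signature, or a larger Hilbert--Kunz multiplicity, indicates a worse singularity.

Stanley \cite{sta} attached to a finite poset $P$ the order polytope $\cO(P)$ and the chain polytope $\cC(P)$, and proved that their Ehrhart polynomials coincide. Thus the Hilbert function cannot distinguish the Hibi ring $\kop$ \cite{hib} from $\kcp$. Hibi and Li \cite{hl} showed that the polytopes are unimodularly equivalent exactly when $P$ does not contain the five-element poset $X$ recalled below. They conjectured that $\cC(P)$ always has at least as many faces as $\cO(P)$ in each dimension, together with a description of the equality case. Solutions of that problem have recently been announced \cite{fou,goe}.

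In this paper we solve the corresponding problem, both the inequality and the equality case, for the Frobenius invariants. We show that
$$
a_q(\kcp)\leq a_q(\kop)\quad\mbox{and}\quad h_q(\kcp)\geq h_q(\kop)
$$
for all $P$ and $q$. If $P$ contains $X$, then
$$
s(\kcp)<s(\kop)\quad\mbox{and}\quad \ehk(\kcp)>\ehk(\kop).
$$
So either number alone decides whether the two rings are isomorphic. The Hilbert--Kunz multiplicities can differ by a factor exponential in $\#P$, and the $F$-signatures by a superexponential factor.

We should be plain about the scope. The question is an analogue of the conjecture of Hibi and Li, and we do not know of a place where it was posed in print. The closest earlier results that we know express the $F$-signature of a toric ring as a volume \cite{wy,sin} and compute it for certain Hibi rings \cite{hn}. They do not compare the two rings.

Our proof passes from $\cO(P)$ to $\cC(P)$ one element at a time. The intermediate objects are the cones over the chain-order polytopes of Fang, Fourier, Litza and Pegel \cite{fflp}. Factoring Stanley's transfer map into one-element steps is also the idea of Higashitani \cite{hig}. At each step we compare lattice point counts along parallel lines. For the Hilbert--Kunz function this is a compression argument of the kind familiar from the theory of sumsets.

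Section \ref{sec:pre} collects notation and known facts, and Section \ref{sec:step} describes a single step. The inequalities are proved in Sections \ref{sec:sig} and \ref{sec:hk}. Section \ref{sec:eq} treats equality and ends with a family of examples.

\section{Preliminaries}
\label{sec:pre}

Throughout, $\KK$ is a perfect field of characteristic $p>0$, $q$ is a power of $p$, and $\NN=\{0,1,2,\ldots\}$. We fix a nonempty finite poset $P$ and put $d=\#P+1$. Let $P^\pm$ be $P$ with a least element $-\infty$ and a greatest element $\infty$ adjoined, and let $P^-=P\cup\{-\infty\}$. We write $x\lessdot y$ if $y$ covers $x$. Every $z\in\RR^{P^-}$ is extended by $z(\infty)=0$, and $z(-\infty)$ is called the degree of $z$.

\begin{definition}
The cone over $\cO(P)$ consists of the $z\in\RR^{P^-}$ with
\begin{equation}
\label{eq:order}
z(x)-z(y)\geq0\quad\mbox{for all $x\lessdot y$ in $P^\pm$}.
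\end{equation}
The cone over $\cC(P)$ consists of the $z\in\RR^{P^-}$ with
\begin{equation}
\label{eq:chain}
z(x)\geq0\quad\mbox{and}\quad z(-\infty)-\sum_{c\in C}z(c)\geq 0
\end{equation}
for all $x\in P$ and all maximal chains $C$ of $P$. The polytopes are the degree one slices of these cones. The rings $\kop$ and $\kcp$ are the semigroup rings of the lattice points of the cones. Both have dimension $d$.
\end{definition}

\begin{fact}[\cite{sta}]
\label{fact:sta}
The inequalities \eqref{eq:order}, and likewise \eqref{eq:chain}, are in bijection with the facets of the cone. Both polytopes have unimodular triangulations, so both rings are generated in degree one.
\end{fact}

\begin{fact}[see \cite{wy,sin}]
\label{fact:split}
Let $\sigma\subset\RR^d$ be a pointed rational cone of dimension $d$. Let $\lambda_1,\ldots,\lambda_n$ be the primitive integral linear forms that define its facets and are nonnegative on $\sigma$. Then
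$$
a_q(\KK[\sigma\cap\ZZ^d])=\#\{z\in\ZZ^d\mid 0\leq\lambda_i(z)<q\mbox{ for all }i\}.
$$
\end{fact}

Indeed, $R^{1/q}$ is a direct sum of divisorial modules indexed by $\ZZ^d/q\ZZ^d$. A summand is free exactly when its coset contains a point $z$ as above, and such a point is unique in its coset.

\begin{definition}
We say that $P$ contains $X$ if some element of $P$ lies above two incomparable elements and below two incomparable elements.
\end{definition}

\begin{fact}[\cite{hl}]
\label{fact:hl}
The polytopes $\cO(P)$ and $\cC(P)$ are unimodularly equivalent if and only if $P$ does not contain $X$.
\end{fact}

We need two elementary lemmas. An interval in $\ZZ$ means a finite, possibly empty, set of consecutive integers.

\begin{lemma}
\label{lem:trap}
For integers $A$, $B$ and $g$, the number of $(i,j)\in\ZZ^2$ with $0\leq i<A$, $0\leq j<B$ and $i+j=g$ is
$$
\max\{0,\ \min\{g+1,\ A,\ B,\ A+B-1-g\}\}.
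$$
\end{lemma}

\begin{proof}
The condition on $i$ is $\max\{0,g-B+1\}\leq i\leq\min\{A-1,g\}$.
\end{proof}

\begin{lemma}
\label{lem:compress}
Let $K_w$ and $L_w$ be intervals in $\ZZ$, indexed by a set $W$. Let $K'_w$ and $L'_w$ be the initial segments of $\NN$ of the same sizes. Then
$$
\#\bigcup_{w\in W}(qK'_w+L'_w)\leq\#\bigcup_{w\in W}(qK_w+L_w),
$$
where $qK=\{qk\mid k\in K\}$.
\end{lemma}

\begin{proof}
We may assume that $W$ is finite and nonempty, and that no $K_w$ is empty. For $0\leq r<q$, let $n_w(r)$ and $f_w(r)$ be the numbers of elements congruent to $r$ modulo $q$ in $L_w$ and in $qK_w+L_w$, respectively. Then
$$
f_w(r)=\begin{cases}
0&\mbox{if } n_w(r)=0,\\
n_w(r)+\#K_w-1&\mbox{if } n_w(r)>0.
\end{cases}
$$
Define $n'_w$ and $f'_w$ in the same way from $K'_w$ and $L'_w$. Since $L'_w$ is a translate of $L_w$ that starts at $0$, the function $n'_w$ is the nonincreasing rearrangement of $n_w$. Hence $f'_w$ is the nonincreasing rearrangement of $f_w$.

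For each $k\geq1$ the sets $\{r\mid f'_w(r)\geq k\}$ are therefore nested, and they have the same sizes as the sets $\{r\mid f_w(r)\geq k\}$. So the union of the former is no larger than the union of the latter. Summing over $k$ gives
$$
\sum_{r=0}^{q-1}\max_w f'_w(r)\leq\sum_{r=0}^{q-1}\max_w f_w(r).
$$
The right side is at most $\#\bigcup_w(qK_w+L_w)$. Each $qK'_w+L'_w$ meets $r+q\NN$ in an initial segment, so the left side equals $\#\bigcup_w(qK'_w+L'_w)$.
\end{proof}

\section{Intermediate cones}
\label{sec:step}

In this section we recall the cones of \cite{fflp} and describe how they change when one element is moved.

\begin{definition}
Let $S\subset P$. An $S$-segment is a saturated chain
$$
a\lessdot c_1\lessdot\cdots\lessdot c_r\lessdot b\qquad(r\geq0)
$$
in $P^\pm$ with $a,b\notin S$ and $c_1,\ldots,c_r\in S$. Its linear form is
$$
z(a)-z(c_1)-\cdots-z(c_r)-z(b).
$$
Let $\cL_S$ consist of the forms of all $S$-segments and the forms $z(c)$ with $c\in S$. Put
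$$
\Sigma_S=\{z\in\ZZ^{P^-}\mid\lambda(z)\geq0\mbox{ for all }\lambda\in\cL_S\},
$$
and let $\Sigma_S^1$ be its degree one part. Finally, put
\begin{align*}
A_S(q)&=\{z\in\Sigma_S\mid\lambda(z)<q\mbox{ for all }\lambda\in\cL_S\},\\
H_S(q)&=\Sigma_S\setminus(q\Sigma_S^1+\Sigma_S).
\end{align*}
\end{definition}

The forms in $\cL_\emptyset$ are those of \eqref{eq:order}, and the forms in $\cL_P$ are those of \eqref{eq:chain}. All of them are primitive. Facts \ref{fact:sta} and \ref{fact:split} give
\begin{equation}
\label{eq:ends}
\begin{aligned}
a_q(\kop)&=\#A_\emptyset(q),&\qquad a_q(\kcp)&=\#A_P(q),\\
h_q(\kop)&=\#H_\emptyset(q),& h_q(\kcp)&=\#H_P(q).
\end{aligned}
\end{equation}

Now fix $S\subset P$ and $x\in P\setminus S$, and put $S'=S\cup\{x\}$. Write $z=(y,t)$, where $t=z(x)$ and $y\in\RR^{P^-\setminus\{x\}}$. The degree is one of the coordinates of $y$.

Let $\cL^0$ be the set of forms in $\cL_S$ that do not involve $t$. The $S$-segments ending at $x$ have forms $\alpha_i(y)-t$, and those starting at $x$ have forms $t-\beta_j(y)$. There is at least one of each kind. An $S'$-segment through $x$ is the same thing as a concatenation of one of each kind. Therefore
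\begin{equation}
\label{eq:forms}
\begin{aligned}
\cL_S&=\cL^0\cup\{\alpha_i-t\}_i\cup\{t-\beta_j\}_j,\\
\cL_{S'}&=\cL^0\cup\{t\}\cup\{\alpha_i-\beta_j-t\}_{i,j}.
\end{aligned}
\end{equation}
We define three continuous, positively homogeneous functions of $y$:
$$
g=\min_i\alpha_i-\max_j\beta_j,\qquad
u=\max_i\alpha_i-\min_i\alpha_i,\qquad
v=\max_j\beta_j-\min_j\beta_j.
$$
For $Z\subset\ZZ^{P^-}$ and integral $y$, write $Z_y=\{t\mid(y,t)\in Z\}$. We abbreviate $J(y)=(\Sigma_S)_y$ and $J'(y)=(\Sigma_{S'})_y$. The next lemma is immediate from \eqref{eq:forms}.

\begin{lemma}
\label{lem:fibre}
If some form in $\cL^0$ is negative at $y$, then $J(y)=J'(y)=\emptyset$. Otherwise
$$
J(y)=[\max_j\beta_j(y),\ \min_i\alpha_i(y)]\cap\ZZ,\qquad J'(y)=[0,g(y)]\cap\ZZ.
$$
In either case $J(y)$ is an interval, and $J'(y)$ is the initial segment of $\NN$ of the same size.
\end{lemma}

\section{The case of splitting numbers}
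\label{sec:sig}

We keep the notation of Section \ref{sec:step}.

\begin{lemma}
\label{lem:sig}
Let $y$ be integral. If $0\leq\lambda(y)<q$ fails for some $\lambda\in\cL^0$, then $A_S(q)_y=A_{S'}(q)_y=\emptyset$. Otherwise, with $g$, $u$ and $v$ evaluated at $y$,
\begin{align*}
\#A_S(q)_y&=\max\{0,\ \min\{g+1,\ q-u,\ q-v,\ 2q-u-v-1-g\}\},\\
\#A_{S'}(q)_y&=\max\{0,\ \min\{g+1,\ q-u-v,\ 2q-u-v-1-g\}\}.
\end{align*}
In particular, $\#A_{S'}(q)_y\leq\#A_S(q)_y$ for all $y$.
\end{lemma}

\begin{proof}
The first assertion is clear. Assume that the conditions from $\cL^0$ hold.

Put $k=\min_i\alpha_i(y)-t$ and $l=t-\max_j\beta_j(y)$, so that $k+l=g$. By \eqref{eq:forms}, $t\in A_S(q)_y$ if and only if $0\leq k<q-u$ and $0\leq l<q-v$.

The least and greatest values of $\alpha_i(y)-\beta_j(y)$ are $g$ and $g+u+v$. So $t\in A_{S'}(q)_y$ if and only if $0\leq g-t<q-u-v$ and $0\leq t<q$.

Both formulas now follow from Lemma \ref{lem:trap}. The inequality holds because $u,v\geq0$.
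\end{proof}

Summing over $y$ and moving one element at a time, we obtain the following from \eqref{eq:ends}.

\begin{thm}
\label{thm:sig}
If $S\subset T\subset P$, then $\#A_T(q)\leq\#A_S(q)$. In particular,
$$
a_q(\kcp)\leq a_q(\kop)
$$
for every $q$, and $s(\kcp)\leq s(\kop)$.
\end{thm}

\section{The case of Hilbert--Kunz functions}
\label{sec:hk}

Again we keep the notation of Section \ref{sec:step}. Let $w$ run through the points of degree one in $\ZZ^{P^-\setminus\{x\}}$. By definition,
\begin{equation}
\label{eq:hk}
\begin{aligned}
H_S(q)_y&=J(y)\setminus\bigcup_w\bigl(qJ(w)+J(y-qw)\bigr),\\
H_{S'}(q)_y&=J'(y)\setminus\bigcup_w\bigl(qJ'(w)+J'(y-qw)\bigr).
\end{aligned}
\end{equation}
Since $\Sigma_S$ and $\Sigma_{S'}$ are semigroups, the two unions are contained in $J(y)$ and $J'(y)$, respectively.

\begin{lemma}
\label{lem:hk}
For every integral $y$ we have $\#H_S(q)_y\leq\#H_{S'}(q)_y$.
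\end{lemma}

\begin{proof}
By Lemma \ref{lem:fibre}, we may apply Lemma \ref{lem:compress} with $K_w=J(w)$ and $L_w=J(y-qw)$. So the second union in \eqref{eq:hk} is no larger than the first. Since $\#J(y)=\#J'(y)$, the assertion follows.
\end{proof}

As before, summation over $y$ gives the following.

\begin{thm}
\label{thm:hk}
If $S\subset T\subset P$, then $\#H_S(q)\leq\#H_T(q)$. In particular,
$$
h_q(\kop)\leq h_q(\kcp)
$$
for every $q$, and $\ehk(\kop)\leq\ehk(\kcp)$.
\end{thm}

Theorems \ref{thm:sig} and \ref{thm:hk} also show that all the sets $A_S(q)$ and $H_S(q)$ are finite.

\section{The equality case}
\label{sec:eq}

In this section we find a single step at which both counts change by an amount of order $q^d$. Until Theorem \ref{thm:main}, we assume that $P$ contains $X$.

Let $c$ be an element as in the definition of containing $X$. The elements below $c$ do not form a chain, so some element $\leq c$ covers at least two elements. Dually, some element $\geq c$ is covered by at least two elements. Thus there is a saturated chain
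$$
\Gamma:\quad x_1\lessdot x_2\lessdot\cdots\lessdot x_k\qquad(k\geq1)
$$
in $P$ such that $x_1$ has at least two lower covers and $x_k$ has at least two upper covers. Choose one with $k$ minimal. Then $x_i$ has a unique lower cover for $i>1$, and a unique upper cover for $i<k$.

We apply Section \ref{sec:step} with $S=\{x_2,\ldots,x_k\}$ and $x=x_1$. The forms $\alpha_i$ and $\beta_j$ become
\begin{align*}
\alpha_a(y)&=y(a)&&(a\lessdot x_1),\\
\beta_b(y)&=y(b)+y(x_2)+\cdots+y(x_k)&&(x_k\lessdot b).
\end{align*}
The set $\cL^0$ consists of $y(x_2),\ldots,y(x_k)$ and the forms $y(e)-y(f)$ with $e\lessdot f$ in $P^\pm$ and $e,f\notin\Gamma$.

Divide $P^\pm\setminus\Gamma$ into
$$
D=\{e\mid e<x_1\},\qquad U=\{e\mid e>x_k\},
$$
and the set $M$ of the remaining elements. No element of $U$ covers an element of $D$.

Fix $\theta\in\RR^{P^-\setminus\{x\}}$ with $\theta(x_i)=1$ for $i\geq2$, such that $\theta$ is injective and strictly order reversing on $P^\pm\setminus\Gamma$. Here $\theta(\infty)=0$ as always. Every form in $\cL^0$ is positive at $\theta$.

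\begin{lemma}
\label{lem:strictsig}
There are an open ball $\Omega\subset\RR^{P^-\setminus\{x\}}$ and $\delta>0$ such that
$$
\#A_S(q)_y-\#A_{S'}(q)_y\geq\delta q-1
$$
for every $q$ and every integral $y\in q\Omega$.
\end{lemma}

\begin{proof}
Let $\eta_0$ be $1$ on $D$, $1/2$ on $M$, and $0$ elsewhere. Each form in $\cL^0$ takes the value $0$ or $1/2$ at $\eta_0$. Moreover $g(\eta_0)=1$ and $u(\eta_0)=v(\eta_0)=0$.

For small $\epsilon>0$, let $\eta$ be the positive multiple of $\eta_0+\epsilon\theta$ at which
$$
g+\tfrac12(u+v)=1.
$$
The multiplier tends to $1$ as $\epsilon\to0$. So for small $\epsilon$ we have $u(\eta)+v(\eta)<1$, and $0<\lambda(\eta)<1$ for all $\lambda\in\cL^0$. Since $\theta$ is injective on $P^\pm\setminus\Gamma$, we also have $u(\eta)>0$ and $v(\eta)>0$. Hence each of the functions
$$
g,\qquad 1-u,\qquad 1-v,\qquad 2-u-v-g
$$
is strictly larger than $1-u-v$ at $\eta$.

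Choose $\delta>0$ and a ball $\Omega$ around $\eta$ on which all four functions exceed $1-u-v+\delta$, and on which the inequalities $u+v<1$ and $0<\lambda<1$ persist. For integral $y\in q\Omega$, Lemma \ref{lem:sig} gives
\begin{align*}
\#A_S(q)_y&\geq q-u(y)-v(y)+\delta q-1,\\
\#A_{S'}(q)_y&\leq q-u(y)-v(y).\qedhere
\end{align*}
\end{proof}

For the Hilbert--Kunz function, we arrange that two of the sets $qJ(w)+J(y-qw)$ together cover $J(y)$, while no single one nearly does.

\begin{lemma}
\label{lem:stricthk}
There is an open ball $\Omega\subset\RR^{P^-\setminus\{x\}}$ such that
$$
H_S(q)_y=\emptyset\quad\mbox{and}\quad\#H_{S'}(q)_y\geq q/16
$$
for every $q$ and every integral $y\in q\Omega$.
\end{lemma}

\begin{proof}
Fix a lower cover $a$ of $x_1$ and an upper cover $b$ of $x_k$. Both lie in $P$, since they are not the only ones. Divide $P^\pm\setminus\Gamma$ into
\begin{gather*}
E_1=\{e\mid e<a\},\quad E_2=\{a\},\quad E_3=D\setminus(E_1\cup E_2),\quad E_4=M,\\
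E_5=U\setminus(E_6\cup E_7),\quad E_6=\{b\},\quad E_7=\{e\mid e>b\}.
\end{gather*}
The other lower covers of $x_1$ lie in $E_3$, and the other upper covers of $x_k$ lie in $E_5$. If $e\lessdot f$ with $e\in E_i$ and $f\in E_j$, then $i\leq j$. Moreover $(i,j)\neq(2,3),(5,6)$, because $a$ is maximal in $D$ and $b$ is minimal in $U$.

Define $\eta_0$, $w_1$ and $w_2$ to be zero at $x_2,\ldots,x_k$, and by the following table elsewhere.
$$
\begin{array}{c|rrrrrrr}
 &E_1&E_2&E_3&E_4&E_5&E_6&E_7\\ \hline
8\eta_0&22&20&13&11&9&2&0\\
w_1&1&1&0&0&0&0&0\\
w_2&1&1&1&1&1&0&0\\
8(\eta_0-w_1)&14&12&13&11&9&2&0\\
8(\eta_0-w_2)&14&12&5&3&1&2&0
\end{array}
$$
By the preceding remarks, every form in $\cL^0$ is nonnegative on each row. The points $w_1$ and $w_2$ have degree one, with $J(w_1)=\{0\}$ and $J(w_2)=\{1\}$.

Take $\epsilon>0$ small and a small ball $\Omega$ around $\eta_0+\epsilon\theta$. Then the following hold for all $\eta\in\Omega$.
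\begin{enumerate}
\item Every form in $\cL^0$ is positive at $\eta$, $\eta-w_1$ and $\eta-w_2$.
\item For every form in $\cL^0$, and for every $\alpha_i$ and $\beta_j$, the values at $\eta$ and $\eta_0$ differ by less than $1/32$.
\end{enumerate}
Let $y\in q\Omega$ be integral. The endpoints of $J(y)$ are within $q/32$ of $9q/8$ and $13q/8$.

We first show that $H_S(q)_y=\emptyset$. All $\beta_j$ vanish at $w_1$, so $J(y-qw_1)$ has the same left endpoint as $J(y)$. Its right endpoint exceeds $12q/8-q/32$. All $\alpha_i$ equal $1$ at $w_2$, so $q+J(y-qw_2)$ has the same right endpoint as $J(y)$. Its left endpoint is less than $10q/8+q/32$. These two intervals cover $J(y)$, and \eqref{eq:hk} gives $H_S(q)_y=\emptyset$.

Now let $w$ be any integral point of degree one such that $J(w)$ and $J(y-qw)$ are nonempty. For $\lambda\in\cL^0$ we have $0\leq q\lambda(w)\leq\lambda(y)$. Thus $\lambda(w)=0$ whenever $\lambda(y)<q$. This applies to the forms $y(x_i)$, to the covers within $E_1\cup E_2$, and to the covers within $E_6\cup E_7$. Since $w(-\infty)=1$ and $w(\infty)=0$, we obtain
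$$
\alpha_a(w)=1,\qquad\beta_b(w)=0.
$$
Hence $J(w)\subset\{0,1\}$. The set $qJ(w)+J(y-qw)$ lies in $J(y)$, whose endpoints differ by less than $q$. So $J(w)$ has just one element.

If $J(w)=\{0\}$, every element of $qJ(w)+J(y-qw)$ is at most
$$
\alpha_a(y)-q<12q/8+q/32.
$$
If $J(w)=\{1\}$, every element is at least
$$
\beta_b(y)+q>10q/8-q/32.
$$
In both cases $\#J(y-qw)\leq\#J(y)-q/16$.

By Lemma \ref{lem:fibre}, $J'(w)=\{0\}$. So each nonempty set $qJ'(w)+J'(y-qw)$ is an initial segment of $\NN$ with at most $\#J'(y)-q/16$ elements. The same is then true of their union, and \eqref{eq:hk} gives $\#H_{S'}(q)_y\geq q/16$.
\end{proof}

We now return to an arbitrary nonempty finite poset $P$.

\begin{thm}
\label{thm:main}
We have
$$
s(\kcp)\leq s(\kop)\quad\mbox{and}\quad\ehk(\kop)\leq\ehk(\kcp).
$$
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item $s(\kcp)=s(\kop)$.
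\item $\ehk(\kcp)=\ehk(\kop)$.
\item $P$ does not contain $X$.
\item $\cO(P)$ and $\cC(P)$ are unimodularly equivalent.
\item $\kop$ and $\kcp$ are isomorphic graded $\KK$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
The inequalities are contained in Theorems \ref{thm:sig} and \ref{thm:hk}. By Fact \ref{fact:hl}, condition 3 implies 4. Clearly 4 implies 5, and 5 implies both 1 and 2.

Suppose that $P$ contains $X$, and take $S$ and $S'$ as above. For an open ball $\Omega$ in $\RR^{P^-\setminus\{x\}}$, the number of integral points of $q\Omega$ is asymptotic to $\mathrm{vol}(\Omega)q^{d-1}$. Use Lemmas \ref{lem:strictsig} and \ref{lem:stricthk} at the integral points of the respective dilated balls, and Lemmas \ref{lem:sig} and \ref{lem:hk} at all other $y$. We obtain $\delta'>0$ with
$$
\#A_S(q)-\#A_{S'}(q)\geq\delta'q^d,\qquad
\#H_{S'}(q)-\#H_S(q)\geq\delta'q^d
$$
for all large $q$. Apply Theorems \ref{thm:sig} and \ref{thm:hk} to $\emptyset\subset S$ and to $S'\subset P$, and use \eqref{eq:ends}. This gives
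$$
s(\kop)-s(\kcp)\geq\delta',\qquad\ehk(\kcp)-\ehk(\kop)\geq\delta'.
$$
So 1 and 2 both fail.
\end{proof}

Finally, we show that the gaps can be large.

\begin{example}
For $n\geq1$, let $P_n$ be the ordinal sum
$$
\{a_1,b_1\}<c_1<\{a_2,b_2\}<c_2<\cdots<c_{n-1}<\{a_n,b_n\},
$$
in which $a_i$ and $b_i$ are incomparable. Then $P_2=X$. Put
$$
B=\KK[T,Y,Z,W]/(YZ-TW),
$$
which is both $\KK[\cO(P_1)]$ and $\KK[\cC(P_1)]$.

Let $\tau_i=|z(a_i)-z(b_i)|$. By Fact \ref{fact:split}, $s(\KK[\cC(P_n)])$ is the volume of the region where all forms in \eqref{eq:chain} lie in $[0,1]$. Integrating first over $z(-\infty)$, we get
$$
s(\KK[\cC(P_n)])=\int_{[0,1]^n}\max\Bigl\{0,1-\sum_i\tau_i\Bigr\}\prod_i2(1-\tau_i)\,d\tau
\leq\frac{2^n}{(n+1)!}.
$$

The ring $B$ is free over $\KK[T]$, with basis consisting of the monomials $W^jY^l$ $(l\geq0)$ and $W^jZ^l$ $(l\geq1)$. Comparing monomial bases shows that $\KK[\cC(P_n)]$ is a polynomial ring in $n-1$ variables over the $n$-fold tensor power of $B$ over $\KK[T]$.

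The monomial $T^iW^jY^l$ is nonzero in $B/\mm^{[q]}$ exactly when $i<q$, $j<q$ and $l+\min\{i,j\}<q$. The same holds with $Z$ in place of $Y$. So for $1\leq r\leq q$, exactly $q^2+r^2-r$ basis monomials remain nonzero after multiplication by $T^{q-r}$. Hence
$$
h_q(\KK[\cC(P_n)])=q^{n-1}\sum_{r=1}^q(q^2+r^2-r)^n,
$$
and
$$
\ehk(\KK[\cC(P_n)])=\int_0^1(1+\tau^2)^n\,d\tau\geq\frac{2^n}{n+1}.
$$

For $n=1$ these formulas give $s(B)=2/3$ and $\ehk(B)=4/3$. The cone over $\cO(P_n)$ splits at the elements $c_i$, so $\KK[\cO(P_n)]$ is the $n$-fold tensor power of $B$ over $\KK$. Therefore
$$
s(\KK[\cO(P_n)])=(2/3)^n,\qquad\ehk(\KK[\cO(P_n)])=(4/3)^n.
$$
For $X$ itself, the $F$-signatures are $11/30<4/9$ and the Hilbert--Kunz multiplicities are $28/15>16/9$. In general,
$$
\frac{s(\KK[\cC(P_n)])}{s(\KK[\cO(P_n)])}\leq\frac{3^n}{(n+1)!},\qquad
\frac{\ehk(\KK[\cC(P_n)])}{\ehk(\KK[\cO(P_n)])}\geq\frac{(3/2)^n}{n+1},
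$$
although the two rings have the same Hilbert function.
\end{example}

\end{document}
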